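\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Er}{E_{\rm r}}
\newcommand{\Eex}{E_{\rm ex}}
\newcommand{\Egld}{E_{\rm ex}^{\rm gld}}
\newcommand{\Elay}{E_{\rm lay}}
\newcommand{\EB}{E_{\rm B}}
\newcommand{\poly}{{\rm poly}(n)}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\allowdisplaybreaks

\begin{document}
\title{The Generalized Likelihood Decoder:\\ Layered Expurgated Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
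\maketitle

\begin{abstract}
We derive an expurgated exponent for the generalized likelihood decoder by expurgating a superposition code with $L$ layers. For $L=1$ it coincides with Merhav's expurgated bound, and we prove that this bound never exceeds the larger of the classical random coding and expurgated exponents. More layers do exceed them. If confusability is not transitive on the input letters in use, two layers strictly improve on the expurgated exponent wherever that exponent is finite and above the random coding exponent. Consequently, the Shannon--Gallager--Berlekamp conjecture on the tightness of the multi-letter expurgated bound fails for an open set of channels with three inputs. Finally, for every $L$, there are channels on which $L+1$ layers achieve nearly the whole reliability function, while $L$ layers achieve an arbitrarily small fraction of it, even when applied to blocks of any length.
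\end{abstract}

\section{Introduction}

A likelihood decoder draws its estimate of the message at random from the posterior distribution. Its random coding exponent was found in \cite{SMF15}. Merhav \cite{M15} replaced the log-likelihood by a general function of the joint type of the codeword and the channel output, and derived an expurgated exponent for the resulting generalized likelihood decoder (GLD) \cite[Theorem 2]{M15}. A gap in the proof was closed in \cite{M17} for affine metrics and in \cite{TM20} for all continuous ones. For the Z-channel, the exponent appeared numerically to be the larger of the random coding and classical expurgated exponents. Merhav asked whether it might improve on the known lower bounds to the reliability function for other channels.

The classical benchmark is Gallager's expurgated bound \cite{G65}, applied to blocks of letters. Shannon, Gallager and Berlekamp (SGB) \cite{SGB67} conjectured that it is tight below the critical rate. We know of two earlier families of counterexamples. Katsman, Tsfasman and Vl\u{a}du\c{t} \cite{KTV92} used algebraic-geometric codes on symmetric channels with at least 49 inputs. Dalai and Polyanskiy \cite{DP17} used cosets of zero-error codes on typewriter channels with five inputs or an even number $q\ge4$ of inputs. They also asked how the expurgated bound of a general channel should be modified to profit from zero-error codes.

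Our approach is to expurgate a superposition code \cite{B73}. The closest earlier work is that of Averbuch, Weinberger and Merhav \cite{AWM17}, who did so with two layers for the asymmetric broadcast channel. Their exponent for the strong user is also a single-user bound. We have not seen it observed that it can exceed the classical bounds, but we count it among the bounds to be improved. Our contributions are as follows.
\begin{enumerate}
\item We prove an expurgated bound for the GLD with any number of layers (Theorem~\ref{t1}).
\item We show that the one-layer case is exactly the bound of \cite{M15}, and that the answer to Merhav's question is negative (Theorem~\ref{t2}).
\item We show that two layers give a strict improvement under a general condition (Theorem~\ref{t3}). This yields counterexamples to the SGB conjecture with three inputs, including strictly positive channels, and it improves on \cite{DP17} for the five-input typewriter channel.
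\item We show that each additional layer can multiply the exponent by an arbitrarily large factor (Theorem~\ref{t4}). In particular, three layers can beat the bounds of \cite{G65}, \cite{M15} and \cite{AWM17}, and all their multi-letter extensions, by any factor.
\end{enumerate}

The achievability proof combines type class enumeration with a packing argument in the style of Csisz\'ar and K\"orner \cite{CK81}. It needs no lower bound on the normalizing sum of the decoder, which was the source of the gap in \cite{M15}.

Section 2 fixes the notation and recalls the known bounds. Section 3 presents the layered bound. Sections 4, 5 and 6 treat one layer, two layers and many layers, respectively.

\section{Notation Conventions, Background and Objectives}

\subsection{Notation Conventions}

Alphabets are finite, logarithms are natural, and rates $R$ are positive. Bold letters denote sequences of length $n$, and $\hat P_{\bx\by}$ is the joint type of $(\bx,\by)$. A subscript $Q$ on an expectation or an information measure names the underlying distribution, and is dropped when it is clear. We write $D(V\|W|P)$ for conditional divergence, $[t]_+=\max\{0,t\}$, and $0\cdot\infty=0$. A joint distribution is \emph{symmetric} if it is unchanged when primed and unprimed variables are exchanged. We often use the convexity of mutual information in the joint distribution when the marginals are fixed.

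\subsection{Background -- The GLD and the Known Bounds}

Let $W$ be a discrete memoryless channel from $\calX$ to $\calY$. Given a code $\{\bx_m\}$ and an output $\by$, the GLD selects message $m$ with probability proportional to $\exp\{ng(\hat P_{\bx_m\by})\}$. Let $\calA$ be the set of distributions $Q_{XY}$ that vanish wherever $W$ does. We assume that $g$ is upper semicontinuous with values in $[-\infty,\infty)$, and that its restriction to $\calA$ is finite and continuous. This covers every continuous real $g$. It also covers the metric $g_W(Q)=\bE_Q\log W(Y|X)$ of the ordinary likelihood decoder, even if $W$ has zeros.

Let $P_{{\rm e}|m}$ be the error probability given message $m$. The reliability function $E(R)$ is the limit superior of $-\frac1n\log\max_mP_{{\rm e}|m}$ for the best decoder and the best code with at least $e^{nR}$ codewords. Define
\[
B(x,x')=\sum_y\sqrt{W(y|x)W(y|x')},\qquad d(x,x')=-\log B(x,x'),
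\]
and write $\bE_Qd$ for $\bE_Qd(X,X')$. Two letters are \emph{confusable} if $B(x,x')>0$. For an input distribution $P$, the random coding and expurgated exponents \cite{CK11} are
\begin{align}
\Er(R,P)&=\min_{Q_{XY}:\,Q_X=P}\big\{D(Q_{Y|X}\|W|P)+[I_Q(X;Y)-R]_+\big\},\label{er}\\
\Eex(R,P)&=\min_{Q_{XX'}:\,Q_X=Q_{X'}=P,\ I_Q(X;X')\le R}\big\{\bE_Qd+I_Q(X;X')-R\big\},\label{eex}
\end{align}
and $\Er(R)=\max_P\Er(R,P)$. When (\ref{eex}) is finite, strict convexity shows that it has a unique minimizer $Q^*$, which is therefore symmetric.

Let $K_\rho$ be the matrix with entries $B(x,x')^{1/\rho}$. Let $1/N_k(\rho)$ be the minimum of $p^{\sf T}K_\rho^{\otimes k}p$ over distributions $p$ on $\calX^k$. Gallager's multi-letter bound is
\[
\Eex^\infty(R)=\sup_{k\ge1}\,\sup_{\rho\ge1}\ \rho\Big[\frac1k\log N_k(\rho)-R\Big].
\]
For $\rho\ge1$, the objective of (\ref{eex}) is at least $\bE_Qd+\rho[I_Q(X;X')-R]$. Jensen's inequality then gives
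\begin{equation}\label{gal}
\Eex(R,P)\ge-\rho\log(P^{\sf T}K_\rho P)-\rho R .
\end{equation}

Finally, let $\alpha(R,Q_Y)$ be the maximum of $g(\tilde Q_{XY})-I_{\tilde Q}(X;Y)+R$ over all $\tilde Q_{XY}$ with marginals $P$ and $Q_Y$ and with $I_{\tilde Q}(X;Y)\le R$. The exponent $\Egld(R,P)$ of \cite[Theorem 2]{M15} is the minimum of
\begin{equation}\label{mer}
G(Q)=D(Q_{Y|X}\|W|P)+I_Q(X';X,Y)-R+\big[\max\{g(Q_{XY}),\alpha(R,Q_Y)\}-g(Q_{X'Y})\big]_+
\end{equation}
over all $Q_{XX'Y}$ with $Q_X=Q_{X'}=P$, $Q_{XY}\in\calA$ and $I_Q(X;X')\le R$.

\subsection{Objectives}

Our first objective is a GLD exponent that is never below $\Egld$ and that improves on the known lower bounds to $E(R)$. Once the SGB conjecture fails, the natural replacement is that some fixed number of layers, applied to long blocks, achieves $E(R)$. Our second objective is to decide this statement, and we show that it is false even up to a constant factor. We do not determine $E(R)$ for general channels.

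\section{The Layered Expurgated Bound}

A \emph{layering} $\Pi$ of depth $L$ and rate $R$ consists of random variables $U_0,\ldots,U_L,X$ with joint distribution $P$, and rates $r_1,\ldots,r_L\ge0$ with sum $R$. Here $U_0$ is constant, $U_{j-1}$ is a function of $U_j$, and the channel input $X$ is a function of $U_L$. Put $R_{\ell j}=r_\ell+\cdots+r_j$. For a second copy $U_L'$, we denote by $U_j'$ and $X'$ the same functions of $U_L'$.

A joint distribution $Q$ of $(U_L,U_L')$ is \emph{admissible at level $\ell$} if both marginals equal $P_{U_L}$, if $U_{\ell-1}'=U_{\ell-1}$ with probability one, and if
\begin{equation}\label{adm}
I_Q(U_L;U_j'|U_{\ell-1})\le R_{\ell j}\quad\mbox{and}\quad I_Q(U_L';U_j|U_{\ell-1})\le R_{\ell j},\qquad j=\ell,\ldots,L.
\end{equation}
Let $\calQ_\ell$ be the set of distributions of $(U_L,U_L',Y)$ for which the pair $(U_L,U_L')$ is admissible at level $\ell$ and $Q_{XY}\in\calA$. Define
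\begin{align*}
D(Q)&=\bE_Q\log\frac{Q(Y|U_L)}{W(Y|X)},\qquad \Delta(Q)=[g(Q_{XY})-g(Q_{X'Y})]_+,\\
J_{\ell j}(Q)&=I_Q(U_j';U_L,Y|U_{\ell-1})-R_{\ell j},\\
F_\ell(Q)&=D(Q)+\max\big\{0,\ J_{\ell\ell}(Q),\ldots,J_{\ell,L-1}(Q),\ J_{\ell L}(Q)+\Delta(Q)\big\},
\end{align*}
and
\[
\Elay(\Pi)=\min_{\ell:\,r_\ell>0}\ \min_{Q\in\calQ_\ell}F_\ell(Q).
\]
The proof of the next theorem is in Appendix A.

\begin{theorem}\label{t1}
For every metric $g$ and every layering $\Pi$ of rate $R$, there are constant composition codes with at least $e^{nR}$ codewords, whose compositions tend to $P_X$, such that under the GLD
\[
\liminf_{n\to\infty}\Big[-\frac1n\log\max_mP_{{\rm e}|m}\Big]\ge\Elay(\Pi).
\]
\end{theorem}

\noindent{\bf Discussion}

\smallskip
The codewords are the leaves of a tree, and $\ell$ is the level at which the path of a competing codeword leaves the correct path. Ordinary expurgation keeps a codeword away from other codewords. Condition (\ref{adm}) also keeps it away from the inner nodes of the tree. This helps when many close competitors descend from a single node, because they are then all avoided at the price of avoiding one.

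For $g=g_W$, let $E_L(R)$ be the supremum of $\Elay(\Pi)$ over layerings of depth $L$ and rate $R$. Let $E_L^\infty(R)$ be the supremum over $k$ of $1/k$ times the same quantity for the channel $W^k$ at rate $kR$. Theorem~\ref{t1} gives $E_L(R)\le E_L^\infty(R)\le E(R)$.

The following lemma relates the bound to the distance $d$. Define
\begin{equation}\label{eb}
\EB(\Pi)=\min_{\ell:\,r_\ell>0}\ \min_{Q\ \text{admissible at level }\ell}\big\{\bE_Qd+I_Q(U_L;U_L'|U_{\ell-1})-R_{\ell L}\big\}.
\end{equation}

\begin{lemma}\label{l1}
(a) If $g=g_W$, then $\Elay(\Pi)\ge\EB(\Pi)$.\\
(b) For every $g$, if $r_\ell>0$ and $Q$ is symmetric and admissible at level $\ell$, then $\Elay(\Pi)\le\bE_Qd$.
\end{lemma}

\noindent{\it Proof.} Whenever $Q_{XY},Q_{X'Y}\in\calA$, Jensen's inequality gives
\begin{equation}\label{bh}
D(Q)+I(U_L';Y|U_L)+\frac{g_W(Q_{XY})-g_W(Q_{X'Y})}2=\bE\log\frac{Q(Y|U_L,U_L')}{\sqrt{W(Y|X)W(Y|X')}}\ge\bE_Qd,
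\end{equation}
with equality if
\begin{equation}\label{mid}
Q(y|u_L,u_L')=\sqrt{W(y|x)W(y|x')}\big/B(x,x').
\end{equation}
Also, by the chain rule,
\begin{equation}\label{chain}
J_{\ell j}(Q)=I(U_j';Y|U_L)+I(U_L;U_j'|U_{\ell-1})-R_{\ell j}.
\end{equation}
For (a), note that $\Delta(Q)=\infty$ if $Q_{X'Y}\notin\calA$. Otherwise, $\Delta(Q)$ is at least the third term of (\ref{bh}). Now use $F_\ell\ge D+J_{\ell L}+\Delta$ with (\ref{bh}) and (\ref{chain}).

For (b), assume $\bE_Qd<\infty$ and extend $Q$ by (\ref{mid}). By symmetry $Q_{XY}=Q_{X'Y}$, so $\Delta(Q)=0$. By (\ref{adm}) and (\ref{chain}), $J_{\ell j}\le I(U_L';Y|U_L)$ for all $j$. Hence $F_\ell(Q)\le D(Q)+I(U_L';Y|U_L)=\bE_Qd$. $\Box$

\section{One Layer}

Let $\Pi_1$ be the layering of depth one with $U_1=X\sim P$. Then $\Elay(\Pi_1)$ is the minimum of
\[
F(Q)=D(Q)+[I_Q(X';X,Y)-R+\Delta(Q)]_+
\]
over the same set of distributions as in (\ref{mer}). This is a stochastic counterpart of the exponent of \cite{CK81}.

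\begin{theorem}\label{t2}
For every $g$, $P$ and $R$,
\[
\Egld(R,P)=\Elay(\Pi_1)\le\max\{\Er(R,P),\Eex(R,P)\}.
\]
For $g=g_W$, the inequality is an equality.
\end{theorem}

\noindent{\it Proof.} We first show that $G\ge F$. Clearly $G-D\ge I(X';X,Y)-R+\Delta$. Also $G-D\ge0$: this is clear if $I(X';Y)\ge R$, and otherwise $\alpha\ge g(Q_{X'Y})+R-I(X';Y)$, so the bracket in (\ref{mer}) is at least $R-I(X';Y)$.

Conversely, fix a feasible $Q$. If $\alpha\le g(Q_{XY})$, then $G(Q)\le F(Q)$. Otherwise, keep $Q_{XY}$ and redraw $X'$ from $Y$ alone, using a distribution that attains $\alpha$. The new distribution $\tilde Q$ has $I(X;X')\le I(X';X,Y)=I(X';Y)\le R$, so it is feasible. Its bracket in (\ref{mer}) equals $R-I(X';Y)$. Hence $G(\tilde Q)=D(Q)\le F(Q)$, and the two minima agree.

For the inequality, assume $\Eex(R,P)<\infty$. Let $Q^0$ be obtained from a minimizer of (\ref{er}) by making $X'$ a conditionally independent copy of $X$ given $Y$. Let $Q^1$ be the extension of $Q^*$ by (\ref{mid}). Both are symmetric, so $\Delta=0$ on the segment between them. The function
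\[
\Phi(Q)=D(Q)+I_Q(X';X,Y)-R
\]
is convex on this segment, and the equality case of (\ref{bh}) gives $\Phi(Q^1)=\Eex(R,P)$. Moreover, $F(Q^0)=\Er(R,P)$ and $\Phi(Q^0)\le\Er(R,P)$. If $I_{Q^0}(X;X')\le R$, then $Q^0$ is feasible and we are done. Otherwise, some $Q$ on the segment has $I_Q(X;X')=R$. For this $Q$ we have $F(Q)=\Phi(Q)\le\max\{\Phi(Q^0),\Phi(Q^1)\}$.

Now let $g=g_W$. Lemma~\ref{l1}(a) gives $\Elay(\Pi_1)\ge\Eex(R,P)$. To compare with $\Er$, take $Q$ with $F(Q)<\infty$, and write $I=I(X;Y)$, $I'=I(X';Y)$ and $D'=D(Q_{Y|X'}\|W|P)$. If $I\le\max\{R,I'\}$, then $F\ge D+[I-R]_+$. Otherwise, the identities $D=I-H(Y)-g(Q_{XY})$ and $D'=I'-H(Y)-g(Q_{X'Y})$ give
\[
F\ge D+I'-R+g(Q_{XY})-g(Q_{X'Y})=D'+I-R\ge D'+[I'-R]_+.
\]
In both cases $F\ge\Er(R,P)$. $\Box$

\medskip
\noindent{\bf Discussion}

\smallskip
The behavior seen for the Z-channel in \cite{M15} thus occurs for every channel. By (\ref{gal}) for $W^k$, we also have $E_1^\infty\ge\max\{\Er,\Eex^\infty\}$.

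The strong-user exponent of \cite[Theorem 3]{AWM17}, read with weak inequalities, imposes the first family of constraints in (\ref{adm}) for $L=2$. It has two functions, $\phi$ and $\psi$, in the role of $\alpha$. If the larger of them exceeds $g(Q_{XY})$, redraw the competitor from a distribution that attains it, given $(U_1,Y)$ for $\phi$ and given $Y$ for $\psi$. As in the second paragraph of the proof, the objective then equals $D(Q)$. So that exponent is at most $\Elay(\Pi)$ for the corresponding layering of depth two.

\section{Two Layers}

In this section and the next, $g=g_W$. Letters $\sa,\sbb,\scc$ form a \emph{path} if $\sbb$ is confusable with both $\sa$ and $\scc$, while $\sa$ and $\scc$ are not confusable. Paths exist exactly when confusability is not transitive. Call $P_{UX}$ \emph{separating} if, for each $u$, no two distinct letters in the support of $P_{X|U=u}$ are confusable. Given such a distribution with $P_X=P$, extend $Q^*$ by drawing $U'$ from $P_{U|X}(\cdot|X')$. A star marks information measures of this extension.

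\begin{theorem}\label{t3}
Let $\Eex(R,P)<\infty$. If some separating $P_{UX}$ with $P_X=P$ satisfies
\begin{equation}\label{cond}
R<I^*(X;X')+H^*(X'|X,U'),
\end{equation}
then there is a layering $\Pi$ of depth two, rate $R$ and input distribution $P$ with
\[
\Elay(\Pi)\ge\EB(\Pi)>\Egld(R,P)=\Eex(R,P).
\]
Such a $P_{UX}$ exists whenever the support of $P$ contains a path and $\Eex(R,P)>\Er(R,P)$.
\end{theorem}

\noindent{\it Proof.} By the chain rule, the right side of (\ref{cond}) equals $I^*(X;U')+H(X|U)$. Extend $Q^*$ by (\ref{mid}) to get $Q^1$ as before. Since $P_{UX}$ is separating, $(U',Y)$ determines $X'$. Thus
\[
I(X';X,Y)=I(U';X,Y)+H(X'|U')\ge I^*(X;U')+H(X|U)>R.
\]
It follows that $F(Q^1)=\Phi(Q^1)=\Eex(R,P)$, and so $\Egld(R,P)=\Eex(R,P)$ by Theorem~\ref{t2}.

Take $U_1=U$ and $U_2=(U,X)$. If $r_2<H(X|U)$, level 2 contributes $+\infty$ to (\ref{eb}). Indeed, $U'=U$ and $\bE_Qd<\infty$ force $X'=X$, which violates (\ref{adm}). If $R<H(X|U)$, we may therefore take $r_1=0$ and get $\EB(\Pi)=\infty$. Otherwise, choose
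\[
R-H(X|U)<r_1<I^*(X;U'),\qquad r_2=R-r_1 .
\]
Since $I^*(X;U')\le I^*(X;X')\le R$, we have $0<r_2<H(X|U)$. Only level 1 remains, and its minimum in (\ref{eb}) is attained at some $Q$.

Suppose that this minimum is at most $\Eex(R,P)$. We have
\[
R\ge I_Q(U_2;U_2')\ge I_Q(X;X')+I_Q(X;U'|X').
\]
So $Q_{XX'}$ is feasible in (\ref{eex}), and its value there is at most $\Eex(R,P)-I_Q(X;U'|X')$. By uniqueness, $Q_{XX'}=Q^*$ and $I_Q(X;U'|X')=0$. But then $I_Q(U_2;U')\ge I^*(X;U')>r_1$, contrary to (\ref{adm}). This proves the first assertion.

For the second, we claim that $I^*(X;X')=R$. If not, $Q^*$ minimizes the convex function $\bE d+I(X;X')$ even without the rate constraint. Applying (\ref{bh}) to the distribution $Q^0$ of Section 4 then gives $\Eex(R,P)\le\Phi(Q^0)\le\Er(R,P)$, a contradiction.

Next, $Q^*$ gives positive mass to every confusable pair in the support of $P$. To see this, perturb the diagonal coupling of $P$ to get a coupling that charges exactly these pairs. If $Q^*$ missed one of them, then on moving from $Q^*$ toward this coupling, $I(X;X')$ would have derivative $-\infty$ while $\bE d$ changed linearly. This would contradict optimality.

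Finally, let $U$ be the function of $X$ that merges $\sa$ with $\scc$ and distinguishes all other letters. It is separating. Since $Q^*(\sbb,\sa)$ and $Q^*(\sbb,\scc)$ are positive, $H^*(X'|X,U')>0$, and (\ref{cond}) holds. $\Box$

\medskip
\noindent{\bf Discussion}

\smallskip
On the straight-line part of $\Eex(R,P)$, the minimizer $Q^*$ does not depend on $R$. Hence (\ref{cond}) also holds on an initial piece of that line, of length $H^*(X'|X,U')$.

The codes needed for Theorem~\ref{t3} are of the kind already analyzed in \cite{AWM17}; the new point is the strict single-user gain. The gain persists against the multi-letter bound, as we prove in Appendix B.

\begin{corollary}\label{c1}
Let $W$ have $q$ inputs and contain a path. Then
\begin{equation}\label{sgb}
E(R)\ge E_2(R)>\Eex^\infty(R)>\Er(R)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $q=3$, and $R$ is any rate with $\Er(R)<\Eex^\infty(R)<\infty$.
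\item[(b)] $\kappa=\max_{x\ne x'}B(x,x')$ is at most $q^{-6}$, and $R$ lies in the nonempty interval
\[
\log\Big(q-\frac2{q+1}\Big)\le R<\log q-2(q-1)\sqrt\kappa .
\]
\end{enumerate}
Moreover, for every $q\ge3$ there is a rate at which (\ref{sgb}) holds on a nonempty open set of channels with $q$ inputs and $q$ outputs. This set contains channels with no zero entries.
\end{corollary}

Three inputs cannot be reduced to two without progress on a classical problem. By the argument of \cite{MO77}, improving the curved part of the expurgated bound of a binary-input channel requires binary codes that beat the Gilbert--Varshamov bound exponentially. The improvements we know of are by factors of order $n$ \cite{JV04,S26}.

The two-layer bound also has a version in Gallager's form, proved in Appendix C. It is one answer to the question of \cite{DP17} on the use of zero-error codes.

\begin{corollary}\label{c2}
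If $P_{UX}$ is separating, $R\ge H(X|U)>0$ and $\rho\ge1$, then
\[
E_2(R)\ge-\rho\log\sum_{x,u}P(x)P(u)\Big[\sum_{x'}P(x'|u)B(x,x')\Big]^{1/\rho}-\rho R+(\rho-1)H(X|U).
\]
\end{corollary}

\noindent{\it Example -- Odd Typewriter Channels.} Let $q=2t+1\ge5$, with $W(x|x)=1-\epsilon$ and $W(x+1|x)=\epsilon$ on $\mathbb Z_q$, and put $z=\sqrt{\epsilon(1-\epsilon)}$. Let $U$ be uniform on $\mathbb Z_q$, and let $X$ be uniform on $\{U,U+2,\ldots,U+2t-2\}$. For each $u$, the inner sum in Corollary~\ref{c2} equals $1/t$ for $t$ values of $x$, $2z/t$ for $t-1$ values, and $z/t$ for two values. Hence, for $R\ge\log t$,
\begin{equation}\label{type}
E(R)\ge\sup_{\rho\ge1}\ \rho\Big[\log q-R-\log\Big(1+\frac{t-1}t(2z)^{1/\rho}+\frac2t\,z^{1/\rho}\Big)\Big].
\end{equation}
Gallager's bound with uniform input has $1+2z^{1/\rho}$ inside the last logarithm, which is larger for every $\rho>1$. For instance, let $q=5$, $\epsilon=10^{-4}$ and $R=1.3$. Then $\Eex^\infty(R)\approx0.333$ by \cite[Theorem 1]{DP17}, and the improved bound of \cite[Theorem 3]{DP17} is about $0.336$. Taking $\rho=1.5$ in (\ref{type}) gives $0.344$.

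\section{Many Layers}

We now show that no fixed depth suffices, whatever the auxiliary variables and the block length.

\begin{theorem}\label{t4}
For every $L\ge1$ and $\gamma\in(0,1)$, there are a channel and a rate $R$ with $0<E(R)<\infty$ such that
\[
E_L^\infty(R)\le\gamma E(R)\qquad\mbox{and}\qquad E_{L+1}(R)\ge(1-\gamma)E(R).
\]
\end{theorem}

\noindent{\it Proof.} Fix $c\ge2$ and put $C=c+2L+1$. Let $T$ be an integer, sufficiently large in terms of $c$ and $L$. An input letter is a vector $x=(s_1,\ldots,s_{L+1})$, where $s_i$ takes $2^{T^i}$ values. Put
\[
h_i=T^i\log2,\qquad h=\sum_{i=1}^{L+1}h_i=\log|\calX|,\qquad R=h-C .
\]
For $x\ne x'$, let $i$ be the first coordinate in which they differ. Put $w(x,x')=hh_1$ if $i=1$, and $w(x,x')=chh_i$ if $i\ge2$. Given $x$, the channel outputs the set $\{x,x'\}$ with probability $e^{-w(x,x')}$ for each $x'\ne x$, and outputs $\{x\}$ otherwise. This is a valid channel because $e^{h-hh_1}<1$. Its Bhattacharyya distance is $d=w$. We prove that
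\begin{equation}\label{three}
E_{L+1}(R)\ge(c-1)h,\qquad E(R)\le Ch,\qquad E_L^\infty(R)\le h .
\end{equation}
The theorem then follows by taking $c$ large.

\smallskip
\noindent{\it The first inequality.} Let $X=(S_1,\ldots,S_{L+1})$ be uniform and $U_j=(S_1,\ldots,S_j)$. Take $r_1=h_1-c-1$ and $r_j=h_j-2$ for $j\ge2$; these sum to $R$. If $Q$ is admissible at level $\ell$, then $I(S_\ell;S_\ell'|U_{\ell-1})\le r_\ell$, so $H(S_\ell'|S_\ell)\ge h_\ell-r_\ell$. By Fano's inequality,
\[
h_\ell\Pr\{S_\ell\ne S_\ell'\}\ge h_\ell-r_\ell-1 .
\]
The right side is $c$ for $\ell=1$ and $1$ for $\ell\ge2$. On the event $S_\ell\ne S_\ell'$, the first difference is in coordinate $\ell$. Hence $\bE_Qd\ge ch$ at every level, and Lemma~\ref{l1}(a) gives $\Elay(\Pi)\ge ch-R\ge(c-1)h$.

\smallskip
\noindent{\it The second inequality.} We use Singleton's argument. Take a code with at least $e^{nR}$ codewords, and let $t=\lfloor nC/h_1\rfloor+1$, which is at most $n$ for large $n$. Erase the coordinate $s_1$ from the first $t$ letters. This leaves $e^{nh-th_1}<e^{nR}$ possible words, so two codewords $\bx,\bx'$ agree outside the erased places. Then
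\[
\sum_{\by}\min\{W(\by|\bx),W(\by|\bx')\}\ge e^{-thh_1}.
\]
Under any decoder, one of the two has error probability at least $\frac12e^{-thh_1}$. Thus $E(R)\le Ch$.

\smallskip
\noindent{\it The third inequality.} Suppose that a layering $\Pi$ of depth $L$ and rate $kR$ for $W^k$ has $\Elay(\Pi)>kh$. Denote its input by $X^k=(X_1,\ldots,X_k)$, and set
\[
\delta_j=h-\frac1kH(X^k|U_j),\qquad\mbox{so that}\qquad 0\le\delta_0\le\cdots\le\delta_L=h .
\]
We will show that a single layer can increase $\delta_j+1$ by only a factor of order $T$.

First consider two independent letters with a common distribution $\nu$ on $\calX$. Let $\pi_i$ be the largest probability of a value of $S_i$. Then
\[
H(\nu)\le H(S_i)+h-h_i\le\log2+(1-\pi_i)h_i+h-h_i ,
\]
so $\Pr\{S_i=S_i'\}\le\pi_i\le(h-H(\nu)+1)/h_i$. A first difference in coordinate $i+1$ requires $S_i=S_i'$. Since $h_{i+1}=Th_i$ and $h_1\le T$, we obtain, with $A=(L+1)cT$,
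\begin{equation}\label{ind}
\bE d\le hh_1+\sum_{i=1}^Lchh_{i+1}\frac{h-H(\nu)+1}{h_i}\le Ah\,\big(h-H(\nu)+1\big).
\end{equation}

Now fix $\ell$, and consider two symmetric couplings of $U_L$ and $U_L'$. Under $Q^{\rm a}$ they are conditionally independent copies given $U_{\ell-1}$. Under $Q^{\rm b}$ they are conditionally independent copies given $(U_{\ell-1},X^k)$. The distance of $W^k$ is additive over the letters, and $\sum_pH(X_p|U_{\ell-1})\ge H(X^k|U_{\ell-1})$. Applying (\ref{ind}) to each position and each value of $U_{\ell-1}$ therefore gives
\[
\bE_{Q^{\rm a}}d\le kAh(\delta_{\ell-1}+1).
\]
Also, $\bE_{Q^{\rm b}}d=0$. For $j\ge\ell$, the quantity $I(U_L;U_j'|U_{\ell-1})$ is zero under $Q^{\rm a}$. Under $Q^{\rm b}$ it equals $I(X^k;U_j|U_{\ell-1})=k(\delta_j-\delta_{\ell-1})$. Put
\[
\theta_\ell=\frac1{A(\delta_{\ell-1}+1)},\qquad Q=\theta_\ell Q^{\rm a}+(1-\theta_\ell)Q^{\rm b}.
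\]
Then $Q$ is symmetric and $\bE_Qd\le kh$. If $r_\ell>0$, Lemma~\ref{l1}(b) shows that $Q$ must violate (\ref{adm}). By convexity, there is then a $j\ge\ell$ with
\begin{equation}\label{step}
R_{\ell j}\le k(1-\theta_\ell)(\delta_j-\delta_{\ell-1}).
\end{equation}
If $r_\ell=0$, then (\ref{step}) holds with $j=\ell$.

Apply (\ref{step}) first with $\ell=1$, then with $\ell$ equal to the resulting $j$ plus one, and so on. This produces indices $0=j_0<j_1<\cdots<j_\tau=L$, with $\tau\le L$. Summing the inequalities and using $R=h-C$ gives
\[
\delta_0+\sum_{s=1}^\tau\frac{\delta_{j_s}-\delta_{j_{s-1}}}{A(\delta_{j_{s-1}}+1)}\le C .
\]
All terms are nonnegative, so $\delta_0\le C$ and $\delta_{j_s}+1\le(1+CA)(\delta_{j_{s-1}}+1)$ for every $s$. Therefore
\[
T^{L+1}\log2\le h=\delta_L\le(C+1)\big(1+C(L+1)cT\big)^L .
\]
This is false for large $T$, and the required size of $T$ does not depend on $k$ or $\Pi$. This completes the proof of (\ref{three}). $\Box$

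\medskip
\noindent{\bf Discussion}

\smallskip
For $L=1$, the theorem shows that $\max\{\Er,\Eex^\infty\}$ is not within any constant factor of the reliability function. For $L=2$, it shows the same for the exponent of \cite[Theorem 3]{AWM17}, optimized over the auxiliary variable, the rate split and the block length. It also covers the strong-user exponents of \cite[Theorems 1 and 2]{AWM17}. They obey the bound of Lemma~\ref{l1}(b), which is the only property used in proving the third inequality.

The good codes in the proof follow the principle of multilevel coding \cite{BZ74,IH77}. The main content of the theorem is that no layering of smaller depth can imitate them.

We have not decided whether $\sup_LE_L^\infty(R)=E(R)$ for every channel. If it holds, layering must also recover the algebraic-geometric gains of \cite{KTV92}, and we see no way to do that. We also obtain no improvement for binary-input channels under the ordinary likelihood decoder.

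\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Theorem~\ref{t1}.} Throughout, $\poly$ is a factor bounded by a polynomial in $n$ that depends only on $L$ and the alphabets. Choose types $P_n$ of $U_L$ that tend to $P_{U_L}$. They induce types of all the $U_j$ and of $X$. Let $M_j=\lceil2e^{nr_j}\rceil$ if $r_j>0$, and $M_j=1$ otherwise.

Build a tree whose root is labeled by the constant sequence $\bu_0$ and whose nodes at depth $j-1$ have $M_j$ children each. Given the label of its parent, each child is labeled independently. Its label $\bu_j$ is uniform over the sequences of the prescribed type that map, letter by letter, to the parent's label. There are at least $2e^{nR}$ leaves. The label of leaf $m$ determines a codeword $\bx_m$.

Fix a leaf $m$, with labels $\bu_0,\ldots,\bu_L$ along its path. A node at depth $j\ge\ell$ \emph{splits from $m$ at level $\ell$} if its path agrees with that of $m$ at depth $\ell-1$ but not at depth $\ell$. There are at most $3^Le^{nR_{\ell j}}$ such nodes, and none if $r_\ell=0$. Given $\bu_0,\ldots,\bu_L$, the label $\bu_j'$ of such a node is uniform on a conditional type class given $\bu_{\ell-1}$, by permutation symmetry. So, for any fixed $\by$ and any joint type $Q$,
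\begin{equation}\label{types}
\Pr\{(\bu_L,\bu_j',\by)\mbox{ has type }Q\mid\bu_0,\ldots,\bu_L\}\le\poly\,e^{-nI_Q(U_j';U_L,Y|U_{\ell-1})}.
\end{equation}
The same holds with $\by$ and $Y$ omitted.

Call $m$ \emph{crowded} if, for some $\ell\le j$, a node at depth $j$ splits from $m$ at level $\ell$ and the empirical value of $I(U_L;U_j'|U_{\ell-1})$ exceeds $R_{\ell j}+n^{-1/2}$. By (\ref{types}) and the union bound, $m$ is crowded with probability at most $\poly e^{-\sqrt n}$.

Let $\calQ_{\ell,n}$ be the set of joint types defined like $\calQ_\ell$, but with $P_n$ in place of $P_{U_L}$ and with $R_{\ell j}+n^{-1/2}$ in (\ref{adm}). Let $N(\ell,Q,\by)$ count the leaves that split from $m$ at level $\ell$ and for which $(\bu_L,\bu_L',\by)$ has type $Q$. Define
\[
\Psi_m=\sum_{\by}W(\by|\bx_m)\sum_{\ell:\,r_\ell>0}\ \sum_{Q\in\calQ_{\ell,n}}\min\big\{1,\ N(\ell,Q,\by)e^{-n\Delta(Q)}\big\}.
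\]
We claim that $P_{{\rm e}|m}\le\Psi_m$ in every code that contains $m$ and consists of uncrowded leaves. Let $m'$ be another leaf of the code, splitting from $m$ at level $\ell$. Since neither leaf is crowded, both families of constraints hold. Thus every $\by$ with $W(\by|\bx_m)>0$ gives a type $Q\in\calQ_{\ell,n}$. The GLD selects $m'$ with probability at most $e^{-n\Delta(Q)}$, and it selects any given group of leaves with probability at most one. This proves the claim.

Condition on the labels along the path of $m$, and fix $\by$. For $N=N(\ell,Q,\by)$ we have
\[
\bE\min\{1,Ne^{-n\Delta(Q)}\}\le\min\big\{\Pr\{N\ge1\},\ e^{-n\Delta(Q)}\,\bE N\big\}.
\]
By (\ref{types}), $\bE N\le\poly e^{-nJ_{\ell L}(Q)}$. If $N\ge1$, then for each $j\ge\ell$ some node at depth $j$ splits from $m$ at level $\ell$ and has the joint type with $(\bu_L,\by)$ induced by $Q$. Hence $\Pr\{N\ge1\}\le\poly e^{-nJ_{\ell j}(Q)}$ for every such $j$. Finally, the sequences $\by$ of conditional type $Q_{Y|U_L}$ have total probability at most $e^{-nD(Q)}$. Together these bounds give
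\[
\bE\Psi_m\le\poly\,e^{-ne_n},\qquad e_n=\min_{\ell:\,r_\ell>0}\ \min_{Q\in\calQ_{\ell,n}}F_\ell(Q).
\]

For large $n$, Markov's inequality shows that with probability at least $1/2$, leaf $m$ is uncrowded and satisfies $\Psi_m\le4\bE\Psi_m$. So some tree has at least $e^{nR}$ leaves with both properties. These leaves form a code with $\max_mP_{{\rm e}|m}\le\poly e^{-ne_n}$.

Every limit point of a sequence $Q_n\in\calQ_{\ell,n}$ lies in $\calQ_\ell$. By the assumptions on $g$, the function $F_\ell$ is lower semicontinuous on the compact set $\{Q:Q_{XY}\in\calA\}$. Hence $\liminf_ne_n\ge\Elay(\Pi)$. $\Box$

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

{\it Proof of Corollary~\ref{c1}.} We evaluate $\Eex^\infty$ by Jelinek's method \cite{J68}, as in \cite{DP17}. Suppose that $K_\rho$ is positive definite and that $v=K_\rho^{-1}\one$ is nonnegative. Put $N(\rho)=\one^{\sf T}v$. For every distribution $p$ on $\calX^k$, the Cauchy--Schwarz inequality gives
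\[
1=\big(p^{\sf T}K_\rho^{\otimes k}v^{\otimes k}\big)^2\le\big(p^{\sf T}K_\rho^{\otimes k}p\big)\,N(\rho)^k .
\]
Equality holds for the $k$-fold product of $P_\rho=v/N(\rho)$. So $N_k(\rho)=N(\rho)^k$.

Assume that this applies for all $\rho\le\rho_0$, that $v$ is strictly positive for $\rho<\rho_0$, and that
\begin{equation}\label{ass}
R\ge\log N(\rho_0),\qquad\Eex^\infty(R)>\Er(R).
\end{equation}
Since $N_k(\rho)$ is nonincreasing in $\rho$, values $\rho\ge\rho_0$ contribute at most zero to $\Eex^\infty(R)$. Thus
\begin{equation}\label{single}
\Eex^\infty(R)=\max_{1\le\rho\le\rho_0}\rho\,[\log N(\rho)-R],
\end{equation}
and the maximum is attained at some $\rho<\rho_0$. The distribution $P_\rho$ has full support, and (\ref{gal}) gives
\[
\Eex(R,P_\rho)\ge\Eex^\infty(R)>\Er(R,P_\rho).
\]
Theorem~\ref{t3} now provides a layering $\Pi$ of depth two with $\EB(\Pi)>\Eex^\infty(R)$. (If $\Eex(R,P_\rho)=\infty$, take $U_1=U_2=X$ and $r_2=0$.) This proves (\ref{sgb}) under the stated assumptions, which we now verify.

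\smallskip
\noindent{\it Case (a).} Put $s=B(\sa,\sbb)^{1/\rho}$ and $t=B(\sbb,\scc)^{1/\rho}$. Both lie in $(0,1)$, because the three rows of $W$ are distinct. Define $\rho_0$ by $s+t=1$. For $\rho\le\rho_0$ we have $s^2+t^2<1$, so $K_\rho$ is positive definite, and
\[
v_{\sbb}=\frac{1-s-t}{1-s^2-t^2},\qquad v_{\sa}=1-sv_{\sbb},\qquad v_{\scc}=1-tv_{\sbb}.
\]
These are positive for $\rho<\rho_0$, and $v=(1,0,1)$ at $\rho_0$. So $N(\rho_0)=2$. For $R<\log2$, the uniform distribution on $\{\sa,\scc\}$ gives $\Eex^\infty(R)=\infty$. Hence (\ref{ass}) holds at the rates in question.

\smallskip
\noindent{\it Case (b).} Define $\rho_0$ by $\kappa^{1/\rho_0}=1/q$. For $\rho\le\rho_0$, write $K_\rho={\rm Id}+Z$, where $Z$ is nonnegative with row sums at most $(q-1)/q$. Then $K_\rho$ is positive definite, and
\[
v=\sum_{i\ge0}Z^{2i}({\rm Id}-Z)\one
\]
is strictly positive. Replace by zero all off-diagonal entries of $K_{\rho_0}$ except one symmetric pair equal to $1/q$. This can only decrease the quadratic form on distributions, so
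\[
N(\rho_0)\le q-2+\frac2{1+1/q}=q-\frac2{q+1}.
\]
Taking $\rho=2$ and the uniform input, we get, for $R$ in the stated interval,
\[
\Eex^\infty(R)\ge2(\log q-R)-2(q-1)\sqrt\kappa>\log q-R\ge\Er(R).
\]
So (\ref{ass}) holds. The interval is nonempty because
\[
-\log\Big(1-\frac2{q(q+1)}\Big)>\frac2{q(q+1)}>\frac{2(q-1)}{q^3}.
\]

\smallskip
\noindent{\it The open set.} Let $W(\sa|\sbb)=W(\scc|\sbb)=\epsilon$ and $W(\sbb|\sbb)=1-2\epsilon$, with $0<\epsilon<q^{-12}$, and let all other letters be noiseless. Then $\kappa=\sqrt\epsilon<q^{-6}$. Fix $R$ as in case (b), and fix $\Pi$ with $\EB(\Pi)>\Eex^\infty(R)$.

The derivation of (\ref{ass}) and (\ref{single}) in case (b) did not use the path, so both hold in a neighborhood of $W$. Hence $\Eex^\infty(R)$ is continuous there. The minimizations in (\ref{eb}) are over compact sets that do not depend on the channel, and $\bE_Qd$ is jointly lower semicontinuous in $Q$ and the channel. So $\EB(\Pi)$ is lower semicontinuous in the channel, and the strict inequality persists near $W$. $\Box$

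\section*{Appendix C}

{\it Proof of Corollary~\ref{c2}.} Take $U_1=U$, $U_2=(U,X)$, $0<r_2<H(X|U)$ and $r_1=R-r_2$. As in Theorem~\ref{t3}, only level 1 matters in (\ref{eb}). An admissible $Q$ satisfies
\[
I(U_2;U_2')\ge I(X;U')+I(X;X'|U'),\qquad I(X;U')\le r_1 .
\]
So its objective is at least
\[
\bE d+I(X;X'|U')+\rho I(X;U')-\rho r_1-r_2 .
\]
Put $\bar B(x,u)=\sum_{x'}P(x'|u)B(x,x')$. Two applications of Jensen's inequality give
\begin{align*}
\bE d+I(X;X'|U')&=\bE\log\frac{Q(X'|X,U')}{P(X'|U')B(X,X')}\ge-\bE\log\bar B(X,U'),\\
\rho I(X;U')-\bE\log\bar B(X,U')&\ge-\rho\log\sum_{x,u}P(x)P(u)\bar B(x,u)^{1/\rho}.
\end{align*}
Since $-\rho r_1-r_2=-\rho R+(\rho-1)r_2$, the result follows from Lemma~\ref{l1}(a) as $r_2\uparrow H(X|U)$. $\Box$

\end{document}
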